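\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}{Definition}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\End}{End}
\def\RR{{\mathbb R}}
\def\CP{{\mathbb C \mathbb P}}

\begin{document}

\title{Conformally K\"ahler, Einstein Orbifolds\\ and the Maximum Principle}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Suppose that a sequence of compact oriented Einstein $4$-manifolds with Einstein constant $\lambda>0$ converges to an orbifold, and that all its bubbles are anti-self-dual. LeBrun and Ozuch proved that the sequence is eventually K\"ahler-Einstein if the limit is either K\"ahler, or else Hermitian and singular. We give a short proof of their theorem that involves no gluing. By the maximum principle, a bound on the self-dual Weyl curvature $W^+$ of an Einstein metric implies a bound on $\nabla W^+$, whatever the size of $W^-$. It follows that $W^+$ is uniformly Lipschitz along the sequence, so that Wu's condition $\det(W^+)>0$ passes from the limit to the approximating manifolds.
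\end{abstract}

\section{Introduction}

The work of Anderson \cite{And}, Nakajima \cite{Nak}, and Bando-Kasue-Nakajima \cite{BKN,Ban} describes how Einstein metrics on a compact $4$-manifold can degenerate without collapsing. Curvature concentrates at finitely many points, the limit is an Einstein {\sf orbifold}, and magnifying the regions of concentration produces Ricci-flat ALE spaces, called {\sf bubbles}. Bubbles may have orbifold points of their own, from which further bubbles emerge.

Which orbifolds arise in this way? For limits of K\"ahler-Einstein surfaces with $\lambda>0$, the answer was found by Odaka, Spotti, and Sun \cite{OSS}. LeBrun and Ozuch \cite{LO} recently showed that no further K\"ahler-Einstein limits appear when the approximating metrics are merely Einstein, provided that the bubbles are of the following kind.

\begin{defn}[\cite{LO}]\label{adm}
Let $g_i$ be Einstein metrics, with a fixed Einstein constant $\lambda>0$, on a compact connected oriented $4$-manifold $M$. Suppose that $(M,g_i)$ has a compact Einstein $4$-orbifold $(X,g_\infty)$ as its Gromov-Hausdorff limit. The sequence is called {\sf admissible} if each of its bubbles, with the orientation inherited from $M$, has $W^+\equiv 0$.
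\end{defn}

As in \cite{LO}, the limit $X$ is oriented compatibly with $M$, and complex structures on $X$ are understood to be orientation-compatible. Our purpose is to give a new proof of the two main results of that paper.

\begin{main}[LeBrun-Ozuch]\label{A}
If the limit $(X,g_\infty)$ of an admissible sequence $(M,g_i)$ is K\"ahler-Einstein, then $g_i$ is K\"ahler-Einstein for all $i\gg0$. Hence $(X,g_\infty)$ appears in the Odaka-Spotti-Sun classification.
\end{main}

\begin{main}[LeBrun-Ozuch]\label{B}
Suppose that the limit $(X,g_\infty)$ of an admissible sequence $(M,g_i)$ has a singular point, and is Hermitian with respect to an integrable orbifold complex structure $J$. Then $g_i$ is K\"ahler-Einstein for all $i\gg0$. Moreover, $(X,J,g_\infty)$ is K\"ahler-Einstein, and $(X,g_\infty)$ appears in the Odaka-Spotti-Sun classification.
\end{main}

We keep the overall plan of \cite{LO}. This is to show that the $g_i$ eventually satisfy {\sf Wu's criterion}
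\begin{equation}\label{wu}
\det(W^+)>0 ,
\end{equation}
so that they are conformally K\"ahler \cite{Wu,LeB21}, and then to apply LeBrun's classification of Hermitian, Einstein metrics \cite{LeB12}. The difficulty is to establish \eqref{wu} in the regions where the curvature blows up. LeBrun and Ozuch do this by means of Ozuch's gluing theory \cite{Ozu}. They construct high-order approximations to $g_i$ in weighted H\"older spaces, inductively over the tree of bubbles, and compute the curvature of these approximations by extending a calculation of Biquard \cite{Biq}. They also use the classification of anti-self-dual ALE spaces, a symplectic gluing, and Seiberg-Witten theory to determine the topology of $M$.

None of these tools is needed below. They are replaced by the estimate
$$|\nabla W^+|\leq C\big(\max|W^+|+|\lambda|\big)^{3/2},$$
which holds on every compact oriented Einstein $4$-manifold with a universal constant $C$. Applied where $|W^+|$ is largest, it shows that $W^+$ stays bounded along an admissible sequence. Applied a second time, it shows that $\det(W^+)$ is uniformly Lipschitz. Since every point of $M$ is close to the region of smooth convergence, \eqref{wu} follows. The number and arrangement of the bubbles play no role.

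The ingredients of this estimate are classical. Its proof is Bernstein's maximum-principle argument, in the form used for the Ricci flow by Bando \cite{Ban87} and Shi \cite{Shi}. It works because the curvature of the bundle $\Lambda^+$ does not involve $W^-$, a fact emphasized by Atiyah, Hitchin, and Singer \cite{AHS}. Exact Bochner formul{\ae} for the covariant derivative of the Weyl curvature of an Einstein $4$-manifold were obtained by Catino and Mastrolia \cite{CM}, but we need only a crude inequality, which we derive directly. Our contribution is the observation that this suffices to control $W^+$ across the bubbles.

Sections \ref{herm} and \ref{conv} contain routine preliminaries on the limit. The main argument occupies \S\S\ref{grad}--\ref{crit}, and the theorems are deduced in \S\ref{end}. Throughout, $r$ and $s$ denote the Ricci and scalar curvatures, $\Delta=d^*d$, and $W^+$ is regarded as a symmetric trace-free endomorphism of $\Lambda^+$, with $|W^+|^2=\tr(W^+\circ W^+)$.

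\section{Curvature of the Hermitian Limit}\label{herm}

On any K\"ahler surface, one has \cite{Der}
\begin{equation}\label{kahler}
W^+=sP,
\end{equation}
where $P\in\End(\Lambda^+)$ is the parallel endomorphism that acts by $\frac16$ on the K\"ahler form and by $-\frac1{12}$ on its orthogonal complement. Note that $\det P>0$. Thus a K\"ahler-Einstein orbifold with $\lambda>0$ satisfies \eqref{wu}.

The Hermitian case, which is needed only for Theorem \ref{B}, is almost as easy. The following is the orbifold version of a standard argument \cite{Der,AG97,LeB97}; compare \cite[\S3]{LO}.

\begin{prop}\label{limit}
Let $(X^4,J,g)$ be a compact connected Hermitian, Einstein orbifold with $\lambda>0$. Then there is a smooth function $u>0$ such that $\check g=u^2g$ is K\"ahler with respect to $J$. Moreover,
$$\det(W^+_g)=b\,u^9$$
for a constant $b>0$. In particular, $g$ satisfies \eqref{wu} on all of $X$.
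\end{prop}

\begin{proof}
Set $\Omega=g(J\cdot,\cdot)$, and define the Lee form $\theta$ by $d\Omega=\theta\wedge\Omega$. The Riemannian Goldberg-Sachs theorem implies that $d\theta$ is anti-self-dual on any Hermitian, Einstein $4$-manifold; see \cite{AG97} or \cite[\S1.1]{AG02}. This is a local statement, so it applies in orbifold charts. Hence
$$\int_X|d\theta|^2\,d\mu=-\int_Xd\theta\wedge d\theta=0 .$$
Since $r>0$, Bochner's argument shows that $H^1(X,\RR)=0$. We may therefore write $\theta=-2\,d\log u$. Then $d(u^2\Omega)=0$, so $\check g=u^2g$ is K\"ahler.

Because $g$ is Einstein, the Bianchi identity gives $\nabla_aW^{+a}{}_{bcd}=0$. The conformal covariance of this equation \cite{Der,LeB21} says that
$$\check\nabla_a\big(u^{-1}\check W^{+a}{}_{bcd}\big)=0 .$$
By \eqref{kahler}, $\check W^+=\check sP$ with $\check\nabla P=0$. Thus the gradient $v$ of $\check s/u$ satisfies $P\big((v\wedge w)^+\big)=0$ for every vector $w$. But $P$ is invertible, and a non-zero simple $2$-form is never anti-self-dual. Hence $v=0$, and $\check s=au$ for a constant $a$.

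At a maximum of $u$, we have $\check s\,u^3=6\Delta u+su>0$, so $a>0$. Finally, $W^+_g=u^2\check W^+=au^3P$, and we may take $b=a^3\det P$.
\end{proof}

\section{Convergence and a Constraint on Topology}\label{conv}

Let $(M,g_i)\to(X,g_\infty)$ be as in Definition \ref{adm}. The diameters are bounded by Myers' theorem, the $L^2$ norm of the curvature is fixed by the Gauss-Bonnet formula, and the volumes are bounded below because the limit is $4$-dimensional \cite{CC}. The orbifold compactness theorem therefore applies. We use it in the following form.

\begin{thm}[\cite{And,Nak,BKN,Ban}]\label{compact}
After passing to a subsequence, the following hold.
\begin{enumerate}
\item[\rm(i)] There are a finite set $\mathfrak S\subset X$ containing the singular points, an exhaustion $U_1\subset U_2\subset\cdots$ of $X-\mathfrak S$ by open sets, and orientation-preserving embeddings $\phi_i:U_i\to M$, such that $\phi_i^*g_i\to g_\infty$ smoothly on compact sets. For each $\varepsilon>0$, there is a compact set $Z\subset X-\mathfrak S$ such that $\phi_i(Z)$ is $\varepsilon$-dense in $(M,g_i)$ for all $i\gg0$.
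\item[\rm(ii)] Given points $x_i\in M$ and numbers $K_i\to\infty$, a subsequence of $(M,K_ig_i,x_i)$ converges in the pointed Gromov-Hausdorff sense, and smoothly away from a finite set, to a complete Ricci-flat orbifold $(Y,\mathsf h,y)$. This limit is ALE if it is not flat.
\end{enumerate}
\end{thm}

The non-flat limits in (ii) are the {\sf bubbles} of Definition \ref{adm}. Notice that every subsequence of an admissible sequence is admissible.

We need just one fact about the topology of $M$, and it follows from a standard cut-off argument.

\begin{lem}\label{bplus}
If $(X,g_\infty)$ is Hermitian, then $b_+(M)\neq0$.
\end{lem}

\begin{proof}
Let $\omega$ be the K\"ahler form of the metric $\check g$ of Proposition \ref{limit}. By the Poincar\'e lemma, applied in an orbifold chart and averaged over the local group, $\omega=d\eta_p$ near each $p\in\mathfrak S$. Choose cut-off functions $\chi_p$, with small disjoint supports, that equal $1$ near $p$. Then
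$$\omega'=\omega-\sum_{p\in\mathfrak S}d(\chi_p\eta_p)$$
is closed and compactly supported in $X-\mathfrak S$, and $\int_X\omega'\wedge\omega'=\int_X\omega\wedge\omega>0$ by Stokes' theorem. For $i\gg0$, push $\omega'$ forward by $\phi_i$ and extend it by zero. This gives a class in $H^2(M,\RR)$ of positive square.
\end{proof}

\section{A Gradient Estimate}\label{grad}

The point of the next result is that it assumes nothing about $W^-$, the volume, or the injectivity radius.

\begin{prop}\label{bernstein}
There is a universal constant $C>0$ with the following property. If a compact oriented Einstein $4$-manifold satisfies $|\lambda|\leq K$ and $|W^+|\leq K$ everywhere, for some $K>0$, then
$$|\nabla W^+|\leq CK^{3/2}.$$
\end{prop}

\begin{proof}
Replacing $g$ with $Kg$, we may assume that $K=1$. We start from the Weitzenb\"ock formula \cite{Der}, \cite[16.73]{Bes}
\begin{equation}\label{weitz}
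\nabla^*\nabla W^+=-2\lambda W^++6\,W^+\circ W^+-2|W^+|^2I
\end{equation}
for an Einstein metric. To differentiate it, let $\sigma$ be a section of any vector bundle with connection, and let $F_{ab}=[\nabla_a,\nabla_b]$ be the curvature of that bundle. The Ricci identity gives
\begin{align*}
\nabla^b\nabla_b\nabla_a\sigma&=\nabla^b\nabla_a\nabla_b\sigma+F_{ba}\nabla^b\sigma+(\nabla^bF_{ba})\sigma,\\
\nabla^b\nabla_a\nabla_b\sigma&=\nabla_a\nabla^b\nabla_b\sigma+F_{ba}\nabla^b\sigma+r_a{}^b\nabla_b\sigma .
\end{align*}
Since $r=\lambda g$, these combine to yield
\begin{equation}\label{commute}
\nabla^*\nabla(\nabla_a\sigma)=\nabla_a(\nabla^*\nabla\sigma)-\lambda\nabla_a\sigma-2F_{ba}\nabla^b\sigma-(\nabla^bF_{ba})\sigma .
\end{equation}

Now take $\sigma=W^+$, viewed as a section of $\End(\Lambda^+)$. The curvature tensor acts on $\Lambda^+$ through the Lie bracket of $\mathfrak{so}(4)=\Lambda^+\oplus\Lambda^-$, and $\Lambda^-$ commutes with $\Lambda^+$. Thus only the $\Lambda^+$-valued part of the curvature operator contributes to $F$. For an Einstein metric, this part is $W^++\frac{\lambda}{3}I$. Consequently, $F$ is a universal linear function of $W^+$ and $\lambda$, and $\nabla F$ is a universal linear function of $\nabla W^+$.

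Since $|\lambda|\leq1$ and $|W^+|\leq1$, equations \eqref{weitz} and \eqref{commute} therefore give
$$|\nabla^*\nabla W^+|\leq c,\qquad|\nabla^*\nabla(\nabla W^+)|\leq c\,|\nabla W^+|$$
for a universal constant $c$. Any tensor field $T$ satisfies $\frac12\Delta|T|^2=\langle\nabla^*\nabla T,T\rangle-|\nabla T|^2$, so
$$\tfrac12\Delta|W^+|^2\leq c-|\nabla W^+|^2,\qquad\tfrac12\Delta|\nabla W^+|^2\leq c\,|\nabla W^+|^2 .$$
The function $f=|\nabla W^+|^2+(c+1)|W^+|^2$ thus satisfies
$$\tfrac12\Delta f\leq c(c+1)-|\nabla W^+|^2 .$$
At a maximum of $f$ we have $\Delta f\geq0$, and hence $|\nabla W^+|^2\leq c(c+1)$. It follows that $\max f\leq c(c+1)+(c+1)=(c+1)^2$, and we may take $C=c+1$.
\end{proof}

\section{Wu's Criterion Along Admissible Sequences}\label{crit}

Admissibility is used only in the following step.

\begin{prop}\label{bounded}
Along an admissible sequence $(M,g_i)$, both $|W^+|$ and $|\nabla W^+|$ are bounded independently of $i$.
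\end{prop}

\begin{proof}
By Proposition \ref{bernstein}, it suffices to bound $K_i=\max_M|W^+_{g_i}|$. Suppose instead that $K_i\to\infty$ along a subsequence, and let $x_i$ be a point where the maximum is attained. For $i\gg0$, the metric $K_ig_i$ has Einstein constant at most $1$, and satisfies $|W^+|\leq1$ with equality at $x_i$. By Proposition \ref{bernstein}, it also satisfies $|\nabla W^+|\leq C$. Hence
$$|W^+_{K_ig_i}|\geq\tfrac12\quad\text{on the $K_ig_i$-ball of radius $\tfrac1{2C}$ about $x_i$.}$$
Pass to a limit $(Y,\mathsf h,y)$ as in Theorem \ref{compact}(ii). The convergence is smooth away from a finite set, so $|W^+_{\mathsf h}|\geq\frac12$ at all but finitely many points of the open ball of radius $\frac1{2C}$ about $y$. Thus $Y$ is a bubble with $W^+\not\equiv0$, contradicting admissibility.
\end{proof}

\begin{prop}\label{positive}
Let $(M,g_i)\to(X,g_\infty)$ be an admissible sequence for which the conclusion of Theorem \ref{compact}{\rm(i)} holds. If $g_\infty$ satisfies \eqref{wu} everywhere on $X$, then $g_i$ satisfies \eqref{wu} everywhere on $M$ for all $i\gg0$.
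\end{prop}

\begin{proof}
Since $W^+$ is trace-free, $\det(W^+)=\frac13\tr\big((W^+)^3\big)$, and so
$$|d\det(W^+)|\leq|W^+|^2\,|\nabla W^+| .$$
By Proposition \ref{bounded}, the functions $\det(W^+_{g_i})$ on $(M,g_i)$ therefore have a common Lipschitz constant $L>0$.

Let $m>0$ be the minimum of $\det(W^+_{g_\infty})$ on the compact orbifold $X$. Choose $Z$ as in Theorem \ref{compact}(i), with $\varepsilon=m/(4L)$. For $i\gg0$, smooth convergence gives $\det(W^+_{g_i})>m/2$ on $\phi_i(Z)$. As every point of $M$ lies within distance $\varepsilon$ of this set, $\det(W^+_{g_i})>m/4$ on all of $M$.
\end{proof}

\section{Proofs of Theorems \ref{A} and \ref{B}}\label{end}

We conclude as in \cite{LO}, using two published results about smooth manifolds. The first is LeBrun's form of Wu's theorem \cite{Wu}.

\begin{thm}[{\cite[Theorem B]{LeB21}}]\label{wuthm}
Let $(M,g)$ be a compact oriented Einstein $4$-manifold with $b_+(M)\neq0$. If $\det(W^+)>0$ everywhere, then $g$ is conformal to an orientation-compatible K\"ahler metric.
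\end{thm}

\begin{thm}[{\cite[Theorem A]{LeB12}}]\label{class}
A Hermitian, Einstein metric on a compact complex surface is either K\"ahler-Einstein, or else is homothetic to the Page metric \cite{Page} on $\CP_2\#\overline{\CP}_2$ or to the Chen-LeBrun-Weber metric \cite{CLW} on $\CP_2\#2\overline{\CP}_2$.
\end{thm}

The two exceptional metrics have holonomy $SO(4)$, and so are not K\"ahler for any complex structure \cite[\S1]{LeB12}.

\begin{proof}[Proof of Theorems \ref{A} and \ref{B}]
In both theorems, $(X,g_\infty)$ is Hermitian. Suppose that infinitely many of the $g_i$ fail to be K\"ahler-Einstein with respect to an orientation-compatible complex structure. Pass to a subsequence that consists of such metrics and to which Theorem \ref{compact}(i) applies.

By Propositions \ref{limit} and \ref{positive}, $g_i$ satisfies \eqref{wu} for $i\gg0$, and by Lemma \ref{bplus}, $b_+(M)\neq0$. Theorem \ref{wuthm} then shows that these $g_i$ are conformally K\"ahler, and hence Hermitian. By Theorem \ref{class}, each is therefore one of the two exceptional metrics, at the scale determined by $\lambda$.

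One of these two Riemannian manifolds thus occurs infinitely often in the sequence, and so is isometric to the limit $(X,g_\infty)$. Hence $X$ has no singular point, contrary to the hypothesis of Theorem \ref{B}, and $g_\infty$ is not K\"ahler, contrary to the hypothesis of Theorem \ref{A}. This proves that $g_i$ is K\"ahler-Einstein for all $i\gg0$.

By \eqref{kahler}, we now have $\det(W^+_{g_i})\equiv(4\lambda)^3\det P$ for $i\gg0$, so $\det(W^+_{g_\infty})$ is constant. The function $u$ of Proposition \ref{limit} is therefore constant, and $g_\infty$ is K\"ahler with respect to the given complex structure. Finally, a compact K\"ahler-Einstein surface with $\lambda>0$ is a Del Pezzo surface. Thus $(X,g_\infty)$ is a Gromov-Hausdorff limit of K\"ahler-Einstein Del Pezzo surfaces, and these are the spaces classified in \cite{OSS}.
\end{proof}

\begin{thebibliography}{99}
\small

\bibitem{And} M.~T. Anderson, \emph{Ricci curvature bounds and Einstein metrics on compact manifolds}, J. Amer. Math. Soc. 2 (1989), 455--490.

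\bibitem{AG97} V. Apostolov and P. Gauduchon, \emph{The Riemannian Goldberg-Sachs theorem}, Internat. J. Math. 8 (1997), 421--439.

\bibitem{AG02} V. Apostolov and P. Gauduchon, \emph{Selfdual Einstein Hermitian four-manifolds}, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) 1 (2002), 203--243.

\bibitem{AHS} M.~F. Atiyah, N.~J. Hitchin, and I.~M. Singer, \emph{Self-duality in four-dimensional Riemannian geometry}, Proc. Roy. Soc. London Ser. A 362 (1978), 425--461.

\bibitem{Ban87} S. Bando, \emph{Real analyticity of solutions of Hamilton's equation}, Math. Z. 195 (1987), 93--97.

\bibitem{Ban} S. Bando, \emph{Bubbling out of Einstein manifolds}, Tohoku Math. J. 42 (1990), 205--216; correction and addition, 587--588.

\bibitem{BKN} S. Bando, A. Kasue, and H. Nakajima, \emph{On a construction of coordinates at infinity on manifolds with fast curvature decay and maximal volume growth}, Invent. Math. 97 (1989), 313--349.

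\bibitem{Bes} A.~L. Besse, \emph{Einstein Manifolds}, Springer-Verlag, 1987.

\bibitem{Biq} O. Biquard, \emph{D\'esingularisation de m\'etriques d'Einstein. II}, Invent. Math. 204 (2016), 473--504.

\bibitem{CM} G. Catino and P. Mastrolia, \emph{Bochner type formulas for the Weyl tensor on four dimensional Einstein manifolds}, arXiv:1612.00627.

\bibitem{CC} J. Cheeger and T.~H. Colding, \emph{On the structure of spaces with Ricci curvature bounded below. I}, J. Differential Geom. 46 (1997), 406--480.

\bibitem{CLW} X.~X. Chen, C. LeBrun, and B. Weber, \emph{On conformally K\"ahler, Einstein manifolds}, J. Amer. Math. Soc. 21 (2008), 1137--1168.

\bibitem{Der} A. Derdzi\'nski, \emph{Self-dual K\"ahler manifolds and Einstein manifolds of dimension four}, Compositio Math. 49 (1983), 405--433.

\bibitem{LeB97} C. LeBrun, \emph{Einstein metrics on complex surfaces}, in Geometry and Physics (Aarhus, 1995), Dekker, 1997, 167--176.

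\bibitem{LeB12} C. LeBrun, \emph{On Einstein, Hermitian $4$-manifolds}, J. Differential Geom. 90 (2012), 277--302.

\bibitem{LeB21} C. LeBrun, \emph{Einstein manifolds, self-dual Weyl curvature, and conformally K\"ahler geometry}, Math. Res. Lett. 28 (2021), 127--144.

\bibitem{LO} C. LeBrun and T. Ozuch, \emph{Desingularizations of conformally K\"ahler, Einstein orbifolds}, arXiv:2601.19215.

\bibitem{Nak} H. Nakajima, \emph{Hausdorff convergence of Einstein $4$-manifolds}, J. Fac. Sci. Univ. Tokyo Sect. IA Math. 35 (1988), 411--424.

\bibitem{OSS} Y. Odaka, C. Spotti, and S. Sun, \emph{Compact moduli spaces of del Pezzo surfaces and K\"ahler-Einstein metrics}, J. Differential Geom. 102 (2016), 127--172.

\bibitem{Ozu} T. Ozuch, \emph{Noncollapsed degeneration of Einstein $4$-manifolds, I and II}, Geom. Topol. 26 (2022), 1483--1528 and 1529--1634.

\bibitem{Page} D. Page, \emph{A compact rotating gravitational instanton}, Phys. Lett. B 79 (1978), 235--238.

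\bibitem{Shi} W.-X. Shi, \emph{Deforming the metric on complete Riemannian manifolds}, J. Differential Geom. 30 (1989), 223--301.

\bibitem{Wu} P. Wu, \emph{Einstein four-manifolds with self-dual Weyl curvature of nonnegative determinant}, Int. Math. Res. Not. (2021), 1043--1054.

\end{thebibliography}

\end{document}
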